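\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Optimal increasing stability]{Optimal increasing stability for large conductivity and attenuation coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the conductivity in the Maxwell system, and of the attenuation in the Schr\"odinger equation, from Cauchy data at one frequency $\omega\ge1$. We remove the smallness and support assumptions from the estimates of Isakov, Lai and Wang, and we find the optimal rate for the Maxwell system. Suppose that the conductivities are bounded in $H^s$, $s>5/2$, and that the data have relative error $\delta$ in a norm scaled to the frequency. Then the largest possible error in $H^{-t}$, $1/2<t<s-1$, is comparable to $\delta+(\omega+|\log\delta|)^{-s-t}$, uniformly in $\omega$ and $\delta$.
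\end{abstract}
\maketitle

\section{Introduction}

This paper determines how fast the recovery of a conductivity from electromagnetic boundary measurements improves as the frequency grows. We allow conductivities of any size in a Lipschitz domain, and we prove upper and lower bounds of the same order. Much of the proof applies equally to the Schr\"odinger equation with variable attenuation, so we treat that equation first.

Uniqueness for the Schr\"odinger potential was proved by Sylvester and Uhlmann \cite{SU} with complex geometrical optics (CGO) solutions. Alessandrini \cite{A} obtained logarithmic stability, and Mandache \cite{M} showed that a logarithm is unavoidable. Estimates that improve with the frequency were given in \cite{I,IN,INUW}, and for constant attenuation in \cite{IW}. Instability results based on entropy are in \cite{KUW,KRS}. For the Maxwell system at a fixed frequency, logarithmic estimates with exponents less than one were proved by Caro \cite{Ca} and by Weidling and Hohage \cite{WH}.

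The closest earlier work is that of Isakov, Lai and Wang \cite{ILW}. Let $l\ge2$ be an integer and let $\epsilon$ be the distance between the Cauchy data. For conductivities that are \emph{small} in $H^{2l+2}$ and agree near the boundary, they proved
\begin{equation}\label{old}
\|\sigma_1-\sigma_2\|_{H^{-l}}\le C\omega^{-1}(\omega+|\log\epsilon|)^{3}\epsilon^{1/2}+C(\omega+|\log\epsilon|)^{-\min(1,\,l-3/2)}.
\end{equation}
They asked whether smallness can be dropped without losing the polynomial dependence on $\omega$. Since then, Isakov, Lu and Xu \cite{ILX} have treated the problem linearized at zero conductivity. The stable recovery of low Fourier modes of a bounded potential is studied in \cite{KSZ,LST}; see also \cite{ABDG}. Estimates for a scalar refractive index at one high frequency appear in \cite{QXZZ,WL}, and for a damping coefficient from an interval of frequencies in \cite{Damp}. To our knowledge the question of \cite{ILW} has remained open.

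We answer it affirmatively. In the norms of \eqref{old}, and with no smallness or support assumption, Theorem \ref{main} gives
\begin{equation}\label{new}
\|\sigma_1-\sigma_2\|_{H^{-l}}\le C\omega\epsilon+C(\omega+|\log\epsilon|)^{-(3l+2)}.
\end{equation}
The exponent $3l+2$ is optimal. When the boundary norms are scaled to the frequency, the Lipschitz constant does not depend on $\omega$, and the whole estimate is optimal (Theorem \ref{sharp}). We also treat stronger norms, including that of $L^2$.

The difficulty is that a large conductivity changes the amplitude of a wave at leading order. We construct attenuated plane waves with the help of a Carleman estimate. The X-ray transform then shows that conductivities with close data are close, and this closeness replaces smallness. A Hilbert--Schmidt estimate, which uses all directions of propagation at once, yields the Lipschitz term. CGO solutions are needed only when the error is exponentially small in $\omega$. The lower bound for the logarithmic term comes from the Borsuk--Ulam theorem.

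Several ingredients are borrowed. The estimate \eqref{Qbound} is adapted from \cite{ILW}. Convex Carleman weights were used at high frequency in \cite{HI}, and shifting a Carleman estimate to negative Sobolev spaces is a familiar device \cite{ST}. The recovery of damping from its line integrals is known for the wave equation \cite{I91}. The link between Hilbert--Schmidt norms of scattering data and weighted norms of low Fourier modes appears in \cite{ABDG,KSZ}. A compactness step followed by a perturbation argument is also used in \cite{WL}. Our CGO solutions for the Maxwell system are a variant of those in \cite{CP,OS}, built with H\"ahner's operator \cite{Ha}. The use of antipodal maps for lower bounds comes from approximation theory \cite{DHM,P}.

Section 2 contains the statements. Sections 3 and 4 prove the upper bounds for the Schr\"odinger and the Maxwell equations, and Section 5 proves the lower bounds.

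\section{Preliminaries and main results}

Let $B_\tau\subset\R^3$ be the ball of radius $\tau$ centered at the origin, and let $\Omega\subset B_1$ be a Lipschitz domain with outer normal $\nu$. For a function $f$ on $\Omega$, we write $\|f\|_{(r)}$ for its norm in $H^r(\Omega)$ if $r\ge0$, and for the $H^r(\R^3)$ norm of its extension by zero if $r<0$. Norms in $H^r(\R^3)$ are written $\|\cdot\|_{H^r}$. Dot products are bilinear, $\hat f(\xi)=\int fe^{-i\xi\cdot x}dx$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

Throughout,
\[
\omega\ge1,\qquad 0<\delta\le1,\qquad \cE=-\log\delta .
\]
Each equation will come with a norm $\|\cdot\|_\omega$ on its Cauchy data. For two Cauchy data sets we put
\[
\dist_\omega(\cC_1,\cC_2)=\max_{i\ne j}\ \sup_{0\ne X\in\cC_i}\ \inf_{Y\in\cC_j}\frac{\|X-Y\|_\omega}{\|X\|_\omega}.
\]
Given $r\le s$, let
\begin{equation}\label{Phi}
\vartheta=\frac{s-r}{s+1/2},\qquad
\Phi_r(\delta)=\begin{cases}\delta,& r<-1/2,\\ (\delta\sqrt{1+\cE})^{\vartheta},& -1/2\le r\le s.\end{cases}
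\end{equation}
The factor $\sqrt{1+\cE}$ will be removed under the following condition, in which $d>0$:
\begin{equation}\label{convex}
\Omega\text{ is convex, and the two media agree where }\dist(x,\partial\Omega)<d.
\end{equation}

\subsection{Schr\"odinger equation with attenuation}

For real $\sigma$ and $c$, consider
\begin{equation}\label{sch}
-\Delta u-\omega^2u+qu=0\quad\text{in }\Omega,\qquad q=i\omega\sigma+c .
\end{equation}
On $H^1(\Omega)$ let $\|v\|_\omega^2=\omega\|v\|_{(0)}^2+\omega^{-1}\|\nabla v\|_{(0)}^2$. We give $H^{1/2}(\partial\Omega)$ the quotient norm, $H^{-1/2}(\partial\Omega)$ the dual norm, and their product the Hilbert product norm. The set $\cC_j$ consists of the pairs $(u,\omega^{-1}\partial_\nu u)|_{\partial\Omega}$, where $u\in H^1(\Omega)$ solves \eqref{sch} with $q=q_j=i\omega\sigma_j+c_j$.

\begin{theorem}\label{mainatt}
Let $s>3/2$, $-s<r\le s$ and $M>0$. Suppose that $\|\sigma_j\|_{(s)}\le M$ and $\|c_j\|_{(s)}\le M$ for $j=1,2$, and that $\dist_\omega(\cC_1,\cC_2)\le\delta$. Then
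\[
\omega^{-1}\|q_1-q_2\|_{(r)}\le C\big(\Phi_r(\delta)+(\omega+\cE)^{r-s}\big),
\]
where $C$ depends only on $\Omega,s,r,M$. Under \eqref{convex}, one may replace $\Phi_r(\delta)$ by $\delta^{\min(1,\vartheta)}$, with $C$ depending also on $d$.
\end{theorem}

The distance $\epsilon$ of \cite{ILW} uses the standard norm of $(u,\partial_\nu u)$. We check after Proposition \ref{ident} that $\dist_\omega\le C\omega\epsilon$. Thus, for coefficients bounded in $H^{2l}$, $l>3/2$, and $0<\epsilon<1$,
\[
\|q_1-q_2\|_{(-l)}\le C\omega^2\epsilon+C\omega(\omega+|\log\epsilon|)^{-3l}.
\]
In \cite[Theorem 2.1]{ILW} the exponent is $l-3/2$ instead of $3l$, and the $\sigma_j$ must be small.

\subsection{Maxwell equations}

As in \cite{ILW}, the permittivity and the permeability equal one. For a real conductivity $\sigma$ the system is
\begin{equation}\label{max}
\nabla\times E=i\omega H,\qquad \nabla\times H=(-i\omega+\sigma)E\quad\text{in }\Omega .
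\end{equation}
On $H(\curl;\Omega)$ let $\|v\|_\omega^2=\omega\|v\|_{(0)}^2+\omega^{-1}\|\nabla\times v\|_{(0)}^2$. The space $TH$ of traces $\nu\times v$ carries the quotient norm, and $TH^2$ the Hilbert product norm. Now $\cC_j$ consists of the pairs $(\nu\times E,\nu\times H)$, where $E,H\in H(\curl;\Omega)$ solve \eqref{max} with $\sigma=\sigma_j$.

\begin{theorem}\label{main}
Let $s>5/2$, $1-s<r\le s$ and $M>0$. Suppose that $\|\sigma_j\|_{(s)}\le M$ for $j=1,2$, and that $\dist_\omega(\cC_1,\cC_2)\le\delta$. Then
\[
\|\sigma_1-\sigma_2\|_{(r)}\le C\big(\Phi_r(\delta)+(\omega+\cE)^{r-s}\big),
\]
where $C$ depends only on $\Omega,s,r,M$. Under \eqref{convex}, one may replace $\Phi_r(\delta)$ by $\delta^{\min(1,\vartheta)}$, with $C$ depending also on $d$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $s>3/2$, $r\le s$ and $M>0$. There is $C=C(\Omega,s,r,M)$ with the following property. For every $\omega\ge1$ and $0<\delta\le1$ there are smooth positive $\sigma_1,\sigma_2$ with $\|\sigma_j\|_{(s)}\le M$ and $\dist_\omega(\cC_1,\cC_2)\le\delta$, such that
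\[
\|\sigma_1-\sigma_2\|_{(r)}\ge C^{-1}\big(\delta^{\min(1,\vartheta)}+(\omega+\cE)^{r-s}\big).
\]
They equal the same constant outside a fixed ball compactly contained in $\Omega$.
\end{theorem}

For $1-s<r<-1/2$ the two theorems give the exact order $\delta+(\omega+\cE)^{r-s}$ in every Lipschitz domain. For $r>-1/2$ they show that no such Lipschitz term is possible. Under \eqref{convex} with $d$ small, the exact order in $L^2$ is
\[
\delta^{2s/(2s+1)}+(\omega+\cE)^{-s}.
\]

The ratio of $\|\cdot\|_\omega$ to the standard norm of $TH$ lies between $(2\omega)^{-1/2}$ and $\omega^{1/2}$. The distance $\epsilon$ of \cite{ILW} uses the standard norm, with only $\nu\times E$ in the denominator. Hence $\dist_\omega\le C\omega\epsilon$. For $0<\epsilon<1$, take $\delta=\min(1,C\omega\epsilon)$, so that $|\log\epsilon|\le\cE+C\omega$. Theorem \ref{main} with $s=2l+2$ and $r=-l$ then gives \eqref{new}.

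\section{Stability estimates for the Schr\"odinger equation}

Put $t=\max(1/2,-r)$, and fix $k>3/2$ with $t\le k<s$. Constants $C$ may depend on $\Omega,s,r,k,M$, and on $d$ when \eqref{convex} is assumed. The letter $\alpha$ denotes a small positive number depending on $s$ and $k$. Using a fixed linear extension operator, bounded on $H^k$ and $H^s$ and preserving real functions, we extend all coefficients to $\R^3$ with support in $B_2$.

Let $m$ equal $\omega$ on the layer $\{x\in\Omega:\dist(x,\partial\Omega)<1/\omega\}$ and zero elsewhere. Put $\|U\|_m^2=\int m|U|^2$. Since $\Omega$ is Lipschitz,
\begin{equation}\label{frost}
\int_{|x-y|<\tau}m(x)\,dx\le C\tau^2\qquad(y\in\R^3,\ \tau>0).
\end{equation}
We also use the cutoff $\chi_\omega=(1-\omega\dist(\cdot,\partial\Omega))_+$.

\begin{proposition}\label{ident}
Let $u_j\in H^1(\Omega)$ solve \eqref{sch} with $q=q_j$, and let $U_j=(u_j,-i\omega^{-1}\nabla u_j)$. Then
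\[
\omega^{-1}\Big|\int_\Omega(q_1-q_2)u_1u_2\Big|\le C\delta\|U_1\|_m\|U_2\|_m .
\]
\end{proposition}

\begin{proof}
Let $X_j$ be the Cauchy data of $u_j$. By Green's formula, the left side is the modulus of $\la\omega^{-1}\partial_\nu u_1,u_2\ra-\la\omega^{-1}\partial_\nu u_2,u_1\ra$. This bilinear form in $X_1,X_2$ has norm at most one and vanishes on $\cC_2\times\cC_2$. So the left side is at most $\delta\|X_1\|_\omega\|X_2\|_\omega$.

The function $\chi_\omega u_j$ has the same trace as $u_j$, and $\|\chi_\omega u_j\|_\omega\le C\|U_j\|_m$. For $v\in H^1(\Omega)$,
\[
|\la\omega^{-1}\partial_\nu u_j,v\ra|=\omega^{-1}\Big|\int_\Omega\nabla u_j\cdot\nabla(\chi_\omega v)+(q_j-\omega^2)u_j\chi_\omega v\Big|\le C\|U_j\|_m\|v\|_\omega .
\]
Hence $\|X_j\|_\omega\le C\|U_j\|_m$.
\end{proof}

The trace inequality $\|v\|_m\le C\|v\|_{(1)}$ gives $\|\chi_\omega v\|_\omega\le C\|v\|_{(1)}$. So our norm on $H^{1/2}(\partial\Omega)$ lies between $C^{-1}\omega^{-1/2}$ and $C$ times the standard one. By duality, $\|X_j\|_\omega$ lies between $(C\omega)^{-1}$ and $C$ times the standard norm of $(u_j,\partial_\nu u_j)$. This proves the bound $\dist_\omega\le C\omega\epsilon$ used in Section 2.1.

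To use the same arguments for the Maxwell system, we write \eqref{sch} as
\begin{equation}\label{L}
LU:=(P(D)-\omega-iV\Pi)U=0,\qquad D=-i\nabla .
\end{equation}
Here $P(\xi)(u,w)=(\xi\cdot w,u\xi)$, $\Pi(u,w)=(u,0)$ and $V=iq/\omega$. Let $f=(V_1-V_2)1_\Omega$. The following properties hold, with $Z_\pm(\theta)=(1,\pm\theta)$ in (c).
\begin{enumerate}
\item[(a)] $P(\xi)$ is real, symmetric and linear in $\xi$, and $P(\xi)^3=|\xi|^2P(\xi)$. The matrix $\Pi$ is a real orthogonal projection.
\item[(b)] For $\theta\in S^2$, the orthogonal projection $\Pi_\theta$ onto $\ker(P(\theta)-1)$ satisfies $\Pi_\theta P(\xi)\Pi_\theta=(\theta\cdot\xi)\Pi_\theta$ and $\Pi_\theta\Pi\Pi_\theta=\frac12\Pi_\theta$.
\item[(c)] On each cap of radius $1/2$ in $S^2$ there are uniformly bounded and uniformly Lipschitz fields $Z_\pm(\theta)\in\ker(P(\pm\theta)-1)$ with $\Pi Z_+(\theta)\cdot\Pi Z_-(\theta)=1$.
\item[(d)] We have $\|V_j\|_{H^s}\le C$ and $\|\im V_j\|_{H^s}\le C/\omega$. All solutions $U_j\in H^1(\Omega)$ of \eqref{L} with $V=V_j$ satisfy
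\begin{equation}\label{key}
\Big|\int f\,\Pi U_1\cdot\Pi U_2\Big|\le C\delta\|U_1\|_m\|U_2\|_m .
\end{equation}
\end{enumerate}
From here through Lemma \ref{nolog}, we use only (a)--(d).

\begin{lemma}\label{solve}
Let $\|V\|_{H^s}\le M'$, $\theta\in S^2$ and $L_\theta=e^{-i\omega\theta\cdot x}Le^{i\omega\theta\cdot x}$. There are $\omega_0$ and $C$, depending on $M',s,k$, such that for $\omega\ge\omega_0$ and $J\in H^k(\R^3)$ the equation $L_\theta\Psi=J$ in $B_1$ has a solution with $\|\Psi\|_{H^k}\le C\|J\|_{H^k}$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ is the $L^2$ norm.

\emph{Step 1: a Carleman estimate.} Let $2\le K\le\omega$, $\phi=K|x|^2/2$, $w\in C_0^\infty(\R^3)$ and $v=e^\phi w$. Then $e^\phi(\Delta+\omega^2)w=(S-A)v$, where $S=\Delta+K^2|x|^2+\omega^2$ is symmetric and $A=K(2x\cdot\nabla+3)$ is antisymmetric. Since $[S,A]=4K(\Delta-K^2|x|^2)$,
\[
\|(S-A)v\|^2\ge\|Sv\|^2+4K\|\nabla v\|^2 .
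\]
Pairing $Sv$ with $v$ gives $\omega^2\|v\|^2\le2\|\nabla v\|^2+\omega^{-2}\|Sv\|^2$. Therefore
\[
\sqrt{2K}\,\omega\|e^\phi w\|\le\|e^\phi(\Delta+\omega^2)w\| .
\]
By duality, $\Delta+\omega^2$ has a linear right inverse $\mathcal G$ on $L^2(\R^3,e^{-2\phi}dx)$ with norm at most $(\sqrt{2K}\omega)^{-1}$. The weight varies by a bounded factor on balls of radius $1/\omega$ that meet $B_2$. Interior elliptic estimates on these balls give
\[
\sum_{|\gamma|\le2}\omega^{1-|\gamma|}\|e^{-\phi}\partial^\gamma\mathcal GJ\|_{L^2(B_2)}\le CK^{-1/2}\|e^{-\phi}J\|,
\]
with an absolute constant $C$.

\emph{Step 2: the system in $L^2$.} By (a),
\[
(P(D)-\omega)\big(P(D)^2+\omega P(D)+\omega^2+\Delta\big)=-\omega(\Delta+\omega^2).
\]
So $P(D)-\omega$ has a right inverse of norm at most $CK^{-1/2}$ on $L^2(B_2,e^{-2\phi}dx)$. Fix $K$ so large that $CK^{-1/2}\|V\|_{L^\infty}\le1/2$. A Neumann series gives a right inverse of $L$ on $L^2(B_2)$, bounded uniformly for $\omega\ge K$. By transposition and conjugation,
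\begin{equation}\label{apriori}
\|v\|\le C\|L_\theta^tv\|,\qquad v\in C_0^\infty(B_2).
\end{equation}

\emph{Step 3: the shift to $H^{-k}$.} Let $\mu=\la\cdot\ra^{-k}*|\hat\chi|^2$, where $0\ne\chi\in C_0^\infty(B_{1/2})$. Then $\mu$ is comparable to $\la\cdot\ra^{-k}$, $|\nabla\mu|\le C\mu$, and the inverse Fourier transform of $\mu$ is supported in $B_1$. For $N\ge1$ let $T=\mu(D/N)$. On the Fourier side, $[T,V]T^{-1}$ has the kernel
\[
(2\pi)^{-3}\hat V(z)\Big(\frac{\mu(\eta/N)}{\mu(\eta'/N)}-1\Big),\qquad z=\eta-\eta' .
\]
Where $|z|\le N+|\eta|$, the last factor is bounded by $C\min(1,|z|/N)$. Since $s>3/2$, Young's inequality bounds this part of the operator by $CN^{-\alpha}\|V\|_{H^s}$. Where $|z|>N+|\eta|$, the factor is bounded by $C|z|^s(N+|\eta|)^{-s}$. This part has Hilbert--Schmidt norm at most $CN^{3/2-s}\|V\|_{H^s}$.

For $v\in C_0^\infty(B_1)$, we apply \eqref{apriori} to $Tv$ and obtain
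\[
\|Tv\|\le C\|TL_\theta^tv\|+CN^{-\alpha}\|Tv\| .
\]
Fixing $N$ large gives $\|v\|_{H^{-k}}\le C\|L_\theta^tv\|_{H^{-k}}$. The lemma follows by the Hahn--Banach theorem.
\end{proof}

We now construct attenuated plane waves. Write $I_\theta V(x)=\int_{-\infty}^0V(x+\tau\theta)\,d\tau$.

\begin{proposition}\label{go}
Let $\|V\|_{H^s}\le M'$, $\supp V\subset B_2$, $\theta\in S^2$ and $Z\in\ker(P(\pm\theta)-1)$. Let $\psi$ be smooth with $\theta\cdot\nabla\psi=0$ and $\|\psi\|_{H^s(B_4)}\le M'$. For $\omega\ge\omega_0$, the system \eqref{L} has a solution in $\Omega$ of the form
\[
U=e^{\pm i\omega\theta\cdot x}\big(\psi e^{\mp I_\theta V/2}Z+\Psi\big),\qquad\|\Psi\|_{(k)}\le C\omega^{-\alpha}|Z| .
\]
Here $\omega_0$ and $C$ depend only on $M',s,k$.
\end{proposition}

\begin{proof}
We may assume $|Z|=1$. The function $a=\psi e^{\mp I_\theta V/2}$ is bounded in $H^s(B_4)$ and satisfies $\pm\theta\cdot\nabla a+Va/2=0$. By (b), $Y=(P(D)-iV\Pi)(aZ)$ satisfies $\Pi_{\pm\theta}Y=0$. Let $W$ be the inverse of $P(\pm\theta)-1$ on $\ker\Pi_{\pm\theta}$; by (a), its norm is at most one.

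A subscript $h$ denotes mollification at the scale $h=\omega^{-1/3}$. Put $A_0=a_hZ-\omega^{-1}WY_h$. Since $L_{\pm\theta}=\omega(P(\pm\theta)-1)+P(D)-iV\Pi$, we have
\[
L_{\pm\theta}A_0=i\big((Va)_h-Va_h\big)\Pi Z-\omega^{-1}(P(D)-iV\Pi)WY_h .
\]
Both this expression and $A_0-aZ$ have $H^k(B_2)$ norm at most $Ch^{\min(1,s-k)}+C\omega^{-1}h^{-2}\le C\omega^{-\alpha}$. Lemma \ref{solve} corrects $A_0$ to an exact solution in $B_1$.
\end{proof}

Following \cite{ILW}, for $g\in L^2(\Omega)$, extended by zero, we set
\[
\cQ g(\xi)^2=\int|\hat g(\eta)|^2\la\xi-\eta\ra^{-2k}\,d\eta .
\]
This function is continuous. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Qpoint}
\Big|\int_\Omega gb\,e^{-i\xi\cdot x}dx\Big|\le C\|b\|_{(k)}\cQ g(\xi).
\end{equation}
Moreover,
\begin{equation}\label{Qbound}
\int\la\xi\ra^{-2t}\cQ g(\xi)^2\,d\xi\le C\|g\|_{(-t)}^2 .
\end{equation}
Indeed, since $t\le k$, the cases $|\xi|\ge|\eta|/2$ and $|\xi|<|\eta|/2$ give
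\[
\la\xi\ra^{-2t}\la\xi-\eta\ra^{-2k}\le C\la\eta\ra^{-2t}\big(\la\xi-\eta\ra^{-2k}+\la\xi\ra^{-2k}\big),
\]
and the last factor is integrable in $\xi$.

For a small constant $\eta_0>0$, to be fixed in the next proof, let
\[
\cR(\xi)=\big(|\hat f(\xi)|-\eta_0\cQ f(\xi)\big)_+ .
\]
By \eqref{Qpoint}, there is then a constant $\eta_1>0$ such that
\begin{equation}\label{Rtest}
\cR(\xi)\le\Big|\int f(1+b)e^{-i\xi\cdot x}dx\Big|\qquad\text{whenever }\|b\|_{(k)}\le\eta_1 .
\end{equation}

\begin{lemma}\label{absorb}
For every $\lambda\ge1$,
\[
\|f\|_{(-t)}\le C\Big(\int_{|\xi|\le\lambda}\la\xi\ra^{-2t}\cR(\xi)^2d\xi\Big)^{1/2}+C\lambda^{-s-t}.
\]
\end{lemma}

\begin{proof}
For $|\xi|\le\lambda$, we use $|\hat f|\le\cR+\eta_0\cQ f$. By \eqref{Qbound}, we can fix $\eta_0$ so that the second term contributes at most $\frac14\|f\|_{(-t)}$. The frequencies $|\xi|>\lambda$ contribute at most $\lambda^{-t}\|f\|_{(0)}$. Duality and interpolation in $\Omega$ give
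\[
\|f\|_{(0)}^2\le C\|f\|_{(-t)}\|f\|_{(t)}\le C\|f\|_{(-t)}\|f\|_{(0)}^{1-t/s}\|f\|_{(s)}^{t/s}.
\]
Hence
\begin{equation}\label{interp}
\|f\|_{(0)}\le C\|f\|_{(-t)}^{s/(s+t)} .
\end{equation}
By Young's inequality, $\lambda^{-t}\|f\|_{(0)}\le\frac14\|f\|_{(-t)}+C\lambda^{-s-t}$.
\end{proof}

This proof does not require the extension of $f$ by zero to be smooth, which is why no support assumption is needed. The next lemma takes the place of the smallness assumption.

\begin{lemma}\label{close}
For every $\eta_2>0$ there are $\omega_0,\delta_0>0$ such that $\omega\ge\omega_0$ and $\delta\le\delta_0$ imply $\|f\|_{(k)}\le\eta_2$.
\end{lemma}

\begin{proof}
Otherwise there are pairs $V_{1,n},V_{2,n}$ satisfying (d), with $\omega_n\to\infty$, $\delta_n\to0$ and $\|V_{1,n}-V_{2,n}\|_{(k)}>\eta_2$. Along a subsequence, $V_{j,n}\to V_j$ in $H^k(\R^3)$, and hence uniformly. The limit $f=(V_1-V_2)1_\Omega$ is real and nonzero.

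Fix $\theta\in S^2$ and $\xi\perp\theta$. Choose unit vectors $\theta_n,\theta_n'\to\theta$ with $\omega_n(\theta_n'-\theta_n)=\xi$. Fix also $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega$. Apply Proposition \ref{go}, with $\psi=1$, to $\chi V_{1,n}$ and $Z_+(\theta_n)$, and to $\chi V_{2,n}$ and $Z_-(\theta_n')$. The resulting solutions are uniformly bounded. Passing to the limit in \eqref{key} gives
\[
\int fe^{-i\xi\cdot x}\exp\big(-\tfrac12I_\theta(\chi(V_1-V_2))\big)\,dx=0 .
\]
Now let $\chi\to1_\Omega$ in $L^1$. We obtain $\int fe^{-i\xi\cdot x}e^{-I_\theta f/2}dx=0$. Integration along the lines parallel to $\theta$ yields
\[
\int_{\theta^\perp}e^{-i\xi\cdot y}\Big(1-\exp\Big(-\frac12\int_\R f(y+\tau\theta)\,d\tau\Big)\Big)dy=0\qquad(\xi\perp\theta).
\]
Since $f$ is real, its integral over almost every such line vanishes. Thus $\hat f=0$ on $\theta^\perp$ for every $\theta$, a contradiction.
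\end{proof}

\begin{lemma}\label{low}
There are $\omega_0,\delta_0,\rho_0>0$, with $\rho_0\omega_0\ge1$, such that for $\omega\ge\omega_0$, $\delta\le\delta_0$ and $1\le\lambda\le\rho_0\omega$,
\begin{equation}\label{lowest}
\int_{|\xi|\le\lambda}\cR(\xi)^2\frac{d\xi}{|\xi|}\le C\delta^2\log(2+\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\lambda/\omega$, and consider a cap $S=\{\theta\in S^2:|\theta-\theta_0|<\rho\}$. For $\theta\in S$, let
\[
U_1^\theta=e^{i\omega\theta\cdot x}A_1^\theta,\qquad U_2^\theta=e^{-i\omega\theta\cdot x}A_2^\theta
\]
be the solutions of Proposition \ref{go}, with $\psi=1$, for $V_1,Z_+(\theta)$ and for $V_2,Z_-(\theta)$. Then $\|A_j^\theta\|_{(k)}\le C$. Translation is H\"older continuous from $H^s$ to $H^k$, so
\[
\|I_\theta V_1-I_{\theta'}V_2\|_{(k)}\le C\|f\|_{(k)}+C|\theta-\theta'|^\alpha .
\]
Since $H^k(\Omega)$ is an algebra, it follows that for $\theta,\theta'\in S$,
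\[
\|\Pi A_1^\theta\cdot\Pi A_2^{\theta'}-1\|_{(k)}\le C(\|f\|_{(k)}+\rho^\alpha+\omega^{-\alpha}).
\]
By Lemma \ref{close}, we can choose $\omega_0,\delta_0,\rho_0$ so that this is at most $\eta_1$. Then \eqref{Rtest} gives
\begin{equation}\label{RD}
\cR(\omega(\theta'-\theta))\le\Big|\int f\,\Pi U_1^\theta\cdot\Pi U_2^{\theta'}\Big| .
\end{equation}

Take points $\theta_1,\dots,\theta_n\in S$. Let $\mathcal D$ be the matrix with entries $\int f\,\Pi U_1^{\theta_i}\cdot\Pi U_2^{\theta_{i'}}$. Let $\Gamma_j$ be the Gram matrix defined by $\bar a^t\Gamma_ja=\|\sum_ia_iU_j^{\theta_i}\|_m^2$. Applied to linear combinations, \eqref{key} reads
\[
|a^t\mathcal Da'|\le C\delta|\Gamma_1^{1/2}a|\,|\Gamma_2^{1/2}a'| .
\]
Hence $\mathcal D=(\Gamma_1^{1/2})^tW\Gamma_2^{1/2}$ for a matrix $W$ of operator norm at most $C\delta$. H\"older's inequality for Schatten norms gives
\[
\|\mathcal D\|_{HS}^2\le C\delta^2\|\Gamma_1\|_{HS}\|\Gamma_2\|_{HS}.
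\]
By \eqref{Qpoint}, and since $\cQ m$ is even, the entries of both Gram matrices are bounded by $C\cQ m(\omega(\theta_{i'}-\theta_i))$. We use \eqref{RD}, divide by $n^2$, and let the points become equidistributed in $S$. Since $\cR$ and $\cQ m$ are continuous, we obtain
\begin{equation}\label{cap}
\iint_{S\times S}\cR(\omega(\theta'-\theta))^2d\theta\,d\theta'\le C\delta^2\iint_{S\times S}\cQ m(\omega(\theta'-\theta))^2d\theta\,d\theta' .
\end{equation}

Next we integrate over the center $\theta_0\in S^2$. The set of centers for which $\theta,\theta'\in S$ has measure at most $C\rho^2$. It is empty if $|\theta-\theta'|\ge2\rho$, and it has measure at least $\rho^2/C$ if $|\theta-\theta'|\le\rho$. The image of $d\theta\,d\theta'$ under $\xi=\omega(\theta'-\theta)$ is $2\pi\omega^{-2}|\xi|^{-1}d\xi$ on $|\xi|<2\omega$. Therefore
\[
\int_{|\xi|\le\lambda}\cR^2\frac{d\xi}{|\xi|}\le C\delta^2\int_{|\xi|\le2\lambda}(\cQ m)^2\frac{d\xi}{|\xi|}.
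\]

It remains to bound the last integral. By \eqref{frost}, for all $z\in\R^3$ and $\tau\ge1$,
\[
\int e^{-|\xi-z|^2/\tau^2}|\hat m(\xi)|^2d\xi\le C\tau^3\iint e^{-\tau^2|x-y|^2/4}m(x)m(y)\,dx\,dy\le C\tau .
\]
Thus $\int_{|\xi|\le\tau}(\cQ m)^2\le C\tau$. Also $\cQ m\le C$, because $|\hat m|\le C$. Summing over dyadic shells gives
\begin{equation}\label{mlog}
\int_{|\xi|\le2\lambda}(\cQ m)^2\frac{d\xi}{|\xi|}\le C\log(2+\lambda),
\end{equation}
and \eqref{lowest} follows.
\end{proof}

Under \eqref{convex}, we can restrict the waves to rays that cross the boundary transversally.

\begin{lemma}\label{nolog}
Under \eqref{convex}, Lemma \ref{low} holds without the factor $\log(2+\lambda)$.
\end{lemma}

\begin{proof}
Fix a cap $S$ as above, and coordinates $x=(x',x_3)$ in which $\theta_0=e_3$. Let $\Sigma_\tau\subset\R^2=\theta_0^\perp$ be the $\tau$-neighborhood of the projection of $\supp f$. The projection of $\Omega$ contains $\Sigma_d$. Over $\Sigma_{3d/4}$, therefore, $\partial\Omega$ consists of the graphs of a convex and a concave function, with Lipschitz constants at most $C$. Extend them to bounded Lipschitz functions $h_\pm$ on $\R^2$. For $\omega\ge4/d$, the function $m_0=m1_{\Sigma_{d/2}\times\R}$ is supported where $|x_3-h_+(x')|\le C/\omega$ or $|x_3-h_-(x')|\le C/\omega$.

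Choose $\psi_0\in C_0^\infty(\Sigma_{d/4})$ equal to one on $\Sigma_{d/8}$, with derivatives bounded in terms of $d$. In the preceding proof, take
\[
\psi(x)=\psi_0\big(x-x_3\theta/(\theta\cdot\theta_0)\big)
\]
instead of $\psi=1$. If $\rho_0$ is small, then $\psi=1$ on $\supp f$, so \eqref{RD} still holds. Also $m\psi=m_0\psi$. Hence \eqref{cap} holds with $\cQ m$ replaced by $\cQ m_0+\omega^{-\alpha}\cQ m$. By \eqref{mlog}, the second term contributes at most $C\delta^2$ to \eqref{lowest}. The same is true of the first if we show that
\begin{equation}\label{transv}
\int_S|\widehat{m_0}(z-\omega\theta)|^2d\theta\le C\omega^{-2}\qquad(z\in\R^3),
\end{equation}
because its contribution to \eqref{cap} is then at most $C\delta^2\rho^2\omega^{-2}$.

For $g\in C_0^\infty(S)$, let $u(x)=\int_Se^{i\omega\theta\cdot x}g(\theta)\,d\theta$. Let $h$ be $h_+$ or $h_-$ plus a constant, and let $A$ be the best constant in
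\[
\int|u(x',h(x'))|^2dx'\le A\|g\|_{L^2(S)}^2 .
\]
It is finite, by Plancherel's theorem in $x'$ and the Sobolev inequality in $x_3$. The field $\im(\bar u\nabla u)$ is divergence free and decays rapidly in $x'$. So its flux through the graph of $h$ equals its flux through $\{x_3=0\}$, which is at most $C\omega^{-1}\|g\|^2_{L^2(S)}$.

Now $\omega^{-1}\nabla u-i\theta_0u$ has the same form as $u$, with $g$ replaced by $i(\theta-\theta_0)g$. The flux through the graph therefore differs from $\omega\int|u(x',h(x'))|^2dx'$ by at most $C\omega\rho A\|g\|_{L^2(S)}^2$. It follows that $A\le C\omega^{-2}+C\rho A$, so $A\le C\omega^{-2}$ for small $\rho_0$. Averaging over vertical translates gives $\int m_0|u|^2\le C\omega^{-2}\|g\|^2_{L^2(S)}$. Thus $|\int m_0ue^{-iz\cdot x}dx|\le C\omega^{-1}\|g\|_{L^2(S)}$, which is the dual form of \eqref{transv}.
\end{proof}

When $\cE$ is much larger than $\omega$ we use CGO solutions. We recall the periodic construction of \cite{Ha}. Let $\zeta\cdot\zeta=\omega^2$ and $|\im\zeta|=R\ge\omega$, so that $|\zeta|<2R$. Choose coordinates in which $\im\zeta=Re_1$. Let $\cH^p$, with norm $|\cdot|_p$, be the Sobolev space of order $p$ of Fourier series on $(-\pi,\pi)^3$ with frequencies $\eta\in\mathbb Z^3+e_1/2$. For functions supported in $B_2$, this norm is equivalent to the $H^p$ norm.

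The operator $\Delta_\zeta=\Delta+2i\zeta\cdot\nabla$ has symbol $-(|\eta|^2+2\zeta\cdot\eta)$. Its modulus is at least $R$ on the shifted lattice, and at least $|\eta|^2/2$ if $|\eta|\ge8R$. Hence $\Delta_\zeta$ has an inverse $G_\zeta$, and
\begin{equation}\label{hahner}
|G_\zeta g|_{p+p'}\le CR^{p'-1}|g|_p,\qquad0\le p'\le2 .
\end{equation}
For $|\xi|\le R$, choose an orthonormal basis $e_1,e_2,e_3$ with $\xi=|\xi|e_3$, and put
\begin{equation}\label{zeta}
\zeta_{1}=-\frac\xi2+\tau e_2+iRe_1,\quad\zeta_{2}=-\frac\xi2-\tau e_2-iRe_1,\quad\tau=\Big(\omega^2+R^2-\frac{|\xi|^2}4\Big)^{1/2}.
\end{equation}
Then $\zeta_j\cdot\zeta_j=\omega^2$ and $\zeta_1+\zeta_2=-\xi$.

\begin{lemma}\label{high}
For the equation \eqref{sch} there is a constant $\Lambda\ge1$ such that
\begin{equation}\label{highest}
\cR(\xi)\le Ce^{4R}\delta\qquad\text{if }R\ge\Lambda\omega\text{ and }|\xi|\le R/\Lambda .
\end{equation}
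\end{lemma}

\begin{proof}
By \eqref{hahner}, for large $\Lambda$ the equation $\psi_j=G_{\zeta_j}(q_j(1+\psi_j))$ has a solution with $|\psi_j|_k\le C\omega/R$ and $|\psi_j|_{k+1}\le C\omega$. Then $u_j=e^{i\zeta_j\cdot x}(1+\psi_j)$ solves \eqref{sch}, and $|U_j|\le CRe^R$ in $\Omega$. Increasing $\Lambda$, we have $\|\psi_1+\psi_2+\psi_1\psi_2\|_{(k)}\le\eta_1$. Now apply \eqref{Rtest} and Proposition \ref{ident}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainatt}]
We first prove the estimate for $r=-t$. There are two cases.

(i) Suppose $\cE\ge8\Lambda\omega$. Take $R=\cE/8$ in \eqref{highest} and $\lambda=R/\Lambda$ in Lemma \ref{absorb}. This gives
\[
\|f\|_{(-t)}\le C\cE^{3/2}e^{-\cE/2}+C\cE^{-s-t}\le C(\omega+\cE)^{-s-t}.
\]

(ii) Suppose $\cE<8\Lambda\omega$, so that $\omega+\cE\le C\omega$. If $\omega<\omega_0$ or $\delta>\delta_0$, the estimate follows from $\|f\|_{(s)}\le C$. Otherwise Lemma \ref{low} applies. If $t>1/2$, summing \eqref{lowest} over dyadic shells gives
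\[
\int_{|\xi|\le\rho_0\omega}\la\xi\ra^{-2t}\cR^2d\xi\le C\delta^2\sum_{n\ge0}(n+1)2^{n(1-2t)}\le C\delta^2 .
\]
Under \eqref{convex}, Lemma \ref{nolog} bounds this integral by $C\delta^2$ also for $t=1/2$. In both situations, Lemma \ref{absorb} yields $\|f\|_{(-t)}\le C\delta+C\omega^{-s-t}$. For $t=1/2$ in general, take $\lambda=\min(\rho_0\omega,1/\delta)$. Then
\[
\|f\|_{(-1/2)}\le C\delta\sqrt{1+\cE}+C\omega^{-s-1/2}.
\]

It remains to treat $-1/2<r\le s$. By \eqref{interp} with $t=1/2$, we have $\|f\|_{(r)}\le C\|f\|_{(-1/2)}^\vartheta$ for $r=0$. Interpolation in $\R^3$ extends this to $-1/2<r<0$, and interpolation in $\Omega$ extends it to $0<r\le s$. This completes the proof.
\end{proof}

\section{Stability estimates for the Maxwell equations}

The last proof used only (a)--(d) and \eqref{highest}. We verify these for the Maxwell system. Since $s>5/2$ and $r>1-s$, we may now choose $k$ so that also $k<s-1$.

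\subsection{Reduction to a Schr\"odinger system}

Let $\kappa=\omega(1+i\sigma/\omega)^{1/2}$, so that $\kappa^2=\omega^2+i\omega\sigma$. The functions $(1+iy)^{\pm1/2}-1$ are smooth on $\R$ and vanish at zero. The composition and product estimates in Sobolev spaces therefore give
\begin{equation}\label{kappa}
\|\kappa-\omega\|_{H^s}+\|\omega/\kappa-1\|_{H^s}+\|\kappa^{-1}\Delta\kappa\|_{H^{s-2}}\le C .
\end{equation}
We use a vector and a scalar potential in a Lorenz gauge.

\begin{lemma}\label{gauge}
Let $A$ and $v$ be $H^2_{\rm loc}$ solutions of
\begin{equation}\label{system}
(\Delta+\kappa^2)A=2v\nabla\kappa,\qquad(\Delta+\kappa^2)v=\kappa^{-1}(\Delta\kappa)v-2\nabla\kappa\cdot A .
\end{equation}
Then $w=\nabla\cdot A-\kappa v$ satisfies $(\Delta+\kappa^2)w=0$. If $w=0$, then
\[
E=A+\nabla(v/\kappa),\qquad H=(i\omega)^{-1}\nabla\times A
\]
solve \eqref{max}.
\end{lemma}

\begin{proof}
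By \eqref{system}, both $(\Delta+\kappa^2)\nabla\cdot A$ and $(\Delta+\kappa^2)(\kappa v)$ equal
\[
2\nabla\kappa\cdot\nabla v+2v\Delta\kappa-2\kappa\nabla\kappa\cdot A .
\]
If $w=0$, then
\[
\nabla\times\nabla\times A=\nabla(\kappa v)-\Delta A=\kappa^2A+\kappa\nabla v-v\nabla\kappa=\kappa^2E .
\]
This is the second equation in \eqref{max}. The first is immediate.
\end{proof}

\subsection{Construction of CGO solutions}

Let $\beta=\min(1,s-1-k)>0$.

\begin{proposition}\label{cgo}
Let $\zeta\cdot\zeta=\omega^2$, $|\im\zeta|=R$, $\zeta\cdot p=0$ and $|p|\le2$. If $R/\omega$ is sufficiently large, then \eqref{max} has a solution with
\[
E=e^{i\zeta\cdot x}(p+ig\zeta+\Psi),\qquad\|g\|_{(k)}\le C/R,\qquad\|\Psi\|_{(k)}\le C(\omega/R)^\beta,
\]
and $|E|+|H|\le CRe^R$ in $\Omega$.
\end{proposition}

\begin{proof}
Put $A=e^{i\zeta\cdot x}(p+a)$ and $v=e^{i\zeta\cdot x}b$. Then \eqref{system} holds in the cube if
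\begin{align}
a&=G_\zeta\big(-i\omega\sigma(p+a)+2b\nabla\kappa\big),\label{eqa}\\
b&=G_\zeta\big(\kappa^{-1}(\Delta\kappa)b-i\omega\sigma b-2\nabla\kappa\cdot p-2\nabla\kappa\cdot a\big).\label{eqb}
\end{align}
By \eqref{kappa}, $|\kappa^{-1}(\Delta\kappa)b|_{k-1+\beta}\le C|b|_k$ and $|\nabla\kappa|_{k+\beta}\le C$. By \eqref{hahner}, the linear part of the right sides has norm at most $C(\omega/R+R^{-\beta})$ on $\cH^k$. For large $R/\omega$ there is thus a solution with $|a|_k+|b|_k\le C\omega/R$.

Equation \eqref{eqb} gives $|b|_k\le\frac12|b|_k+C/R$, so $|b|_k\le C/R$. Estimating its four terms again by \eqref{hahner}, we find
\[
|b|_{k+1}\le C\big(R^{1-\beta}|b|_k+\omega|b|_k+R^{-\beta}+|a|_k\big)\le C(\omega/R)^\beta .
\]
From \eqref{eqa} we have $a\in\cH^{k+2}$ and $|a|_{k+1}\le C\omega$.

We check the gauge condition. Since $\zeta\cdot p=0$,
\[
w_0:=e^{-i\zeta\cdot x}w=(\nabla+i\zeta)\cdot a-\kappa b\in\cH^k .
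\]
By Lemma \ref{gauge}, $\Delta_\zeta w_0=-i\omega\sigma w_0$ inside the cube. This also holds across its faces, where $\kappa=\omega$ and $\Delta_\zeta a=0$, $\Delta_\zeta b=0$. Therefore $|w_0|_k\le C(\omega/R)|w_0|_k$, and $w_0=0$.

Lemma \ref{gauge} now gives the solution, with $g=b/\kappa$ and $\Psi=a+\nabla g$. The stated bounds follow from \eqref{kappa} and the embedding $H^k\subset L^\infty$.
\end{proof}

\subsection{Stability estimates}

The formula
\[
\la\nu\times v,\nu\times w\ra=\int_\Omega(\nabla\times v)\cdot w-v\cdot(\nabla\times w)
\]
defines an antisymmetric bilinear form on $TH$, and $|\la F,G\ra|\le\|F\|_\omega\|G\|_\omega$. For $X_j=(F_j,G_j)\in TH^2$, let
\[
[X_1,X_2]=\la F_1,G_2\ra-\la F_2,G_1\ra .
\]
This form has norm at most one. If $X_j\in\cC_j$ are the data of $U_j=(E_j,H_j)$, then \eqref{max} gives
\begin{equation}\label{green}
[X_1,X_2]=\int_\Omega(\sigma_1-\sigma_2)E_1\cdot E_2 .
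\end{equation}
In particular, the form vanishes on $\cC_2\times\cC_2$. The extensions $\chi_\omega E_j$ and $\chi_\omega H_j$ show that $\|X_j\|_\omega\le C\|U_j\|_m$. Hence
\begin{equation}\label{keymax}
\Big|\int_\Omega(\sigma_1-\sigma_2)E_1\cdot E_2\Big|\le C\delta\|U_1\|_m\|U_2\|_m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The system \eqref{max} is \eqref{L} with
\[
P(\xi)(E,H)=(-\xi\times H,\xi\times E),\qquad\Pi(E,H)=(E,0),\qquad V=\sigma .
\]
Property (a) is immediate. The kernel of $P(\theta)-1$ consists of the vectors $Z=(p,\theta\times p)$ with $p\perp\theta$. For two such vectors,
\[
Z\cdot Z'=2p\cdot p',\qquad P(\xi)Z\cdot Z'=2(\theta\cdot\xi)\,p\cdot p' .
\]
This proves (b). For (c), take $Z_\pm=(p,\pm\theta\times p)$, where $p(\theta)$ is a smooth real unit tangent field on the cap. Property (d) follows from \eqref{keymax}.

To prove \eqref{highest}, take $\zeta_j$ as in \eqref{zeta}, and let
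\[
p_1=e_3+\frac{|\xi|}{2\tau}e_2,\qquad p_2=e_3-\frac{|\xi|}{2\tau}e_2 .
\]
Then $\zeta_j\cdot p_j=0$, and
\[
p_1\cdot p_2=1-\frac{|\xi|^2}{4\tau^2},\qquad\zeta_1\cdot p_2=\zeta_2\cdot p_1=-|\xi|,\qquad\zeta_1\cdot\zeta_2=\frac{|\xi|^2}2-\omega^2 .
\]
Let $E_j$ be given by Proposition \ref{cgo}. The terms $g_j\zeta_j$ are bounded in $H^k(\Omega)$, though not small. The identities above nevertheless give
\[
\|e^{i\xi\cdot x}E_1\cdot E_2-1\|_{(k)}\le C\big(|\xi|/R+(\omega/R)^\beta\big).
\]
This is at most $\eta_1$ when $R\ge\Lambda\omega$, $|\xi|\le R/\Lambda$ and $\Lambda$ is large. So \eqref{Rtest} and \eqref{keymax} imply \eqref{highest}. The proof of Theorem \ref{mainatt} now applies without change.
\end{proof}

\section{Optimality of the estimates}

We now prove Theorem \ref{sharp}. After a translation, $\overline{B_{2\varrho}}\subset\Omega$ for some $0<\varrho<1$. Let $\sigma_0>0$ be the constant with $\|\sigma_0\|_{(s)}=M/2$. All conductivities below have the form $\sigma_0+g$, where
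\begin{equation}\label{admiss}
g\in C_0^\infty(B_\varrho),\qquad|g|\le\sigma_0/2,\qquad\|g\|_{(s)}\le M/2 .
\end{equation}
For these conductivities the form $\int|\nabla\times E|^2-\kappa^2|E|^2$ is coercive in modulus. By the Lax--Milgram lemma, \eqref{max} has a unique solution with prescribed $\nu\times E$, both in $\Omega$ and in $B_{2\varrho}$. In $\Omega$, and in any ball inside it, solutions satisfy
\begin{equation}\label{energy}
\la\nu\times E,\nu\times\bar H\ra=i\omega\int(|H|^2-|E|^2)-\int\sigma|E|^2 .
\end{equation}

\begin{lemma}\label{converse}
For two such conductivities,
\[
\dist_\omega(\cC_1,\cC_2)\le C\sup\frac{|\int(\sigma_1-\sigma_2)E_1\cdot E_2|}{\|U_1\|_{(0)}\|U_2\|_{(0)}},
\]
where $U_j=(E_j,H_j)$ runs over the nonzero solutions for $\sigma_j$.
\end{lemma}

\begin{proof}
Let $v$ be the extension of $F\in TH$ with least norm. Then $\nabla\times\nabla\times v=-\omega^2v$. So $w=\omega^{-1}\nabla\times\bar v$ satisfies $\|w\|_\omega=\|F\|_\omega$ and $\la F,\nu\times w\ra=\|F\|_\omega^2$. Since the form is antisymmetric, it identifies the Hilbert space $TH$ isometrically with its dual. Thus each functional on $TH^2$ is $[\,\cdot\,,Y]$ for some $Y$, and has norm $\|Y\|_\omega$.

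Suppose that this functional vanishes on $\cC_2$. Subtract from $Y$ the element of $\cC_2$ with the same first component. The difference $(0,G)$ satisfies $\la F,G\ra=0$ for all $F$, so $G=0$ and $Y\in\cC_2$. Consequently
\[
\inf_{Y\in\cC_2}\|X_1-Y\|_\omega=\sup_{0\ne X_2\in\cC_2}\frac{|[X_1,X_2]|}{\|X_2\|_\omega}.
\]
The real and imaginary parts of \eqref{energy} give
\begin{equation}\label{interior}
\|U_j\|_{(0)}^2\le C\|F_j\|_\omega\|G_j\|_\omega\le C\|X_j\|_\omega^2 .
\end{equation}
The lemma follows from \eqref{green}, and from the same argument with the indices exchanged.
\end{proof}

We shall use the following observation twice. Suppose that $g\in C_0^\infty(B_\varrho)$ depends on a large parameter $\lambda$, and that $\|g\|_{H^l}$ is comparable to $\lambda^{l-s}$ for each integer $l\ge0$. By logarithmic convexity of the Sobolev norms,
\begin{equation}\label{size}
\|g\|_{(s)}\le C,\qquad\|g\|_{(r)}\ge C^{-1}\lambda^{r-s}.
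\end{equation}
For the second bound, interpolate $H^l$ between $H^r$ and $H^{l+1}$, where $l>r$.

\subsection{The logarithmic term}

\begin{proposition}\label{tail}
There are conductivities as in \eqref{admiss} with $\dist_\omega(\cC_1,\cC_2)\le\delta$ and $\|\sigma_1-\sigma_2\|_{(r)}\ge C^{-1}(\omega+\cE)^{r-s}$.
\end{proposition}

\begin{proof}
\emph{Step 1: modes.} We recall the separation of variables for radial $\sigma$; see \cite[Chapter 2]{KH} for vector spherical harmonics. Let $Y$ run over a real orthonormal basis of spherical harmonics, let $\ell$ be its degree, and let $\hat x=x/|x|$. The curl interchanges the two classes of fields
\[
u(|x|)\,\hat x\times\nabla_{S^2}Y\qquad\text{and}\qquad v(|x|)\nabla_{S^2}Y+w(|x|)Y\hat x .
\]
Each solution in $B_{2\varrho}$ is therefore a sum of modes with $\ell\ge1$. A mode has one of two types: either $E$ or $H$ lies in the first class, and the other field lies in the second. The electric fields of different modes are orthogonal on every sphere, for both the bilinear and the Hermitian product, and so are the magnetic fields.

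Normalize each mode so that the tangential part of $E$ on $\partial B_{2\varrho}$ is $\hat x\times\nabla_{S^2}Y$ or $\nabla_{S^2}Y$. By unique solvability, the mode is then determined by $Y$ and the type. It depends continuously on $\sigma$, and its radial profiles depend on $Y$ only through $\ell$.

\emph{Step 2: high modes are small in $B_\varrho$.} For a field in the first class, the radial component of the curl is $-\ell(\ell+1)uY/|x|$. Its $L^2$ norm on a sphere is at least $\ell/|x|$ times that of the field. By \eqref{max}, on each sphere the first-class field of a mode thus has norm at most $C\omega/\ell$ times that of the other field.

Suppose that $C\omega/\ell\le1/2$, and let $J(\tau)=\int_{B_\tau}|U|^2$ for such a mode $U$. The imaginary part of \eqref{energy} gives
\[
\tfrac35\,\omega J(\tau)\le\int_{\partial B_\tau}|E||H|\le C\frac\omega\ell J'(\tau).
\]
Hence
\begin{equation}\label{decay}
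J(\varrho)\le e^{-\ell/C}J(2\varrho).
\end{equation}

\emph{Step 3: low modes can be cancelled.} Let $N=\lceil\Lambda(\omega+\cE)\rceil$, where $\Lambda$ is a large constant, and let $n=4N$. We use the parametrization of sign functions from \cite{P}. For $z\in S^n\subset\R^{n+1}$, divide $[0,1]$ into consecutive intervals of lengths $z_i^2$. Consider the function equal to $\operatorname{sgn}z_i$ on the $i$th interval. For $1\le j\le2n$, let $y_j(z)$ be its mean over $[(j-1)/(2n),j/(2n)]$.

Each $y_j$ is continuous and odd, and $|y_j|\le1$. There are at most $n$ division points, so at least $n$ of the $y_j(z)$ equal $\pm1$. Fix a real $0\ne\varphi\in C_0^\infty(0,1)$, and put
\[
g_z(x)=c_0n^{-s}\sum_{j=1}^{2n}y_j(z)\,\varphi\big(4n|x|/\varrho-2n-j+1\big).
\]
The summands have disjoint supports. So \eqref{size} holds with $\lambda=n$, uniformly in $z$, and \eqref{admiss} holds if the constant $c_0$ is small.

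For each $\ell\le N$ and each type, let $E^\pm_z$ be the normalized modes for $\sigma_0\pm g_z$, with the same $Y$. The $2N$ complex numbers $\int g_zE_z^+\cdot E_z^-$ define a continuous odd map $S^n\to\R^n$. By the Borsuk--Ulam theorem, it vanishes at some $z$.

Take $\sigma_1=\sigma_0+g_z$ and $\sigma_2=\sigma_0-g_z$. For arbitrary solutions $U_1,U_2$, only the modes with $\ell>N$ contribute to $\int g_zE_1\cdot E_2$. By \eqref{decay} and Lemma \ref{converse},
\[
\dist_\omega(\cC_1,\cC_2)\le Ce^{-N/C}\le\delta
\]
if $\Lambda$ is large. The lower bound for $\sigma_1-\sigma_2$ follows from \eqref{size}.
\end{proof}

\subsection{The Lipschitz and H\"older terms}

Fix a real $0\ne\chi\in C_0^\infty(B_\varrho)$.

\begin{lemma}\label{chirp}
Let $1\le\lambda\le\omega/20$, and let $u,v\in L^2(\Omega)$ be annihilated by $\Delta+\omega^2+i\omega\sigma_0$. Then
\[
\Big|\int\chi e^{\pm i\lambda|x|^2}uv\Big|\le C\lambda^{-1/2}\|u\|_{(0)}\|v\|_{(0)} .
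\]
\end{lemma}

\begin{proof}
The two signs are treated alike, so let $g=\chi e^{i\lambda|x|^2}$. Assume that $\|u\|_{(0)}=\|v\|_{(0)}=1$. Multiply $u$ and $v$ by a cutoff in $C_0^\infty(B_{2\varrho})$ equal to one on $B_\varrho$, and keep their names. Caccioppoli's inequality gives $\|(\Delta+\omega^2)u\|_{L^2}\le C\omega$. Hence
\[
\int\la|\xi|-\omega\ra^2|\hat u(\xi)|^2d\xi\le C,\qquad\text{and so}\qquad\int_0^\infty\|\hat u(\tau\,\cdot)\|_{L^2(S^2)}\,\tau\,d\tau\le C .
\]
The same holds for $v$. The frequencies with $||\xi|-\omega|>\omega/2$ contribute $O(1/\omega)$ to the integral. By polar coordinates, it remains to prove the following: for $\tau,\tau'\in[\omega/2,3\omega/2]$, the kernel $\hat g(\tau\theta-\tau'\theta')$ defines an operator of norm at most $C\omega^{-2}\lambda^{-1/2}$ on $L^2(S^2)$.

Let $\psi$ be a smooth function, equal to one on $[3/4,1]$ and zero on $[-1,1/2]$. If $\theta\cdot\theta'\le3/4$, then $|\tau\theta-\tau'\theta'|\ge\omega/3$, and integration by parts shows that the kernel is $O(\omega^{-3})$. We may therefore multiply the kernel by $\psi(\theta\cdot\theta')$. Up to a constant factor,
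\[
\hat g(\xi)=\lambda^{-3/2}\int\hat\chi(\eta)e^{-i|\xi-\eta|^2/(4\lambda)}d\eta .
\]
For fixed $\eta$ and $\xi=\tau\theta-\tau'\theta'$, the exponential is $e^{iN\theta\cdot\theta'}$, with $N=\tau\tau'/(2\lambda)$, times a unimodular function of $\theta$ and one of $\theta'$.

We use H\"ormander's theorem \cite{Ho}: if $a$ is smooth and compactly supported, and the smooth real phase $\phi$ has nondegenerate mixed Hessian on $\supp a$, then the kernel $ae^{iN\phi}$ defines an operator of norm $O(N^{-1})$ on $L^2(\R^2)$. The mixed Hessian of $\theta\cdot\theta'$ on $S^2\times S^2$ is nondegenerate where $\theta\cdot\theta'\ne0$. So our operator has norm at most $C\lambda^{-3/2}N^{-1}\le C\omega^{-2}\lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
It suffices to obtain each of the two terms separately, and Proposition \ref{tail} gives the second.

Take $\sigma_1=\sigma_0$ and $\sigma_2=\sigma_0+c_0\delta\chi$, with $c_0$ small. By Lemma \ref{converse}, $\dist_\omega\le\delta$, while $\|\sigma_1-\sigma_2\|_{(r)}\ge\delta/C$. This gives the first term if $r\le-1/2$, or if $\delta$ is bounded below.

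Now let $r>-1/2$, and assume that $\lambda=\delta^{-1/(s+1/2)}$ is large. Then $\delta^\vartheta=\lambda^{r-s}$. If $\lambda>\omega/20$, then $\omega+\cE\le C\lambda$, and Proposition \ref{tail} suffices. Otherwise take
\[
\sigma_1=\sigma_0,\qquad\sigma_2=\sigma_0+g,\qquad g=c_0\lambda^{-s}\chi\cos(\lambda|x|^2).
\]
For small $c_0$, both \eqref{admiss} and \eqref{size} hold.

Given a solution for $\sigma_2$, write $E_2=E_2'+W$, where $E_2'$ is the solution for $\sigma_0$ with the same tangential trace. Then
\[
\nabla\times\nabla\times W-(\omega^2+i\omega\sigma_0)W=i\omega gE_2,\qquad\nu\times W=0 .
\]
Testing with $\bar W$ and taking imaginary parts gives $\sigma_0\|W\|_{(0)}\le\|gE_2\|_{(0)}$. Lemma \ref{chirp} applies to the components of $E_1$ and $E_2'$. Together with Lemma \ref{converse}, this yields
\[
\dist_\omega(\cC_1,\cC_2)\le Cc_0\big(\lambda^{-s-1/2}+\lambda^{-2s}\big)\le\delta
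\]
for small $c_0$. Since $\|g\|_{(r)}\ge C^{-1}\delta^\vartheta$, the proof is complete.
\end{proof}

For the conductivities of this section, \eqref{interior} and $\|G_j\|_\omega^2\le C\omega\|U_j\|_{(0)}^2$ give $\|G_j\|_\omega\le C\omega\|F_j\|_\omega$. So the distance of \cite{ILW} is at most $C\omega^2\dist_\omega$. Proposition \ref{tail} with $\delta=\epsilon/(C\omega^2)$ shows that the last term of \eqref{new} cannot be improved, even for small conductivities that agree near the boundary.

\section{Conclusion}

Neither smallness of the coefficients nor knowledge of them near the boundary is needed for increasing stability. For the Maxwell system and $1-s<r<-1/2$, the modulus of continuity in $H^r$ is now known up to constants, for all frequencies and error levels. Under \eqref{convex}, it is known for all $1-s<r\le s$.

Some questions remain open. For $r\ge-1/2$ and without \eqref{convex}, the first terms of our upper and lower bounds differ by the factor $(1+\cE)^{\vartheta/2}$, and we do not know whether it is necessary. Lemma \ref{close} uses compactness, so the dependence of the constants on $M$ is not explicit. Finally, the problem with partial data, also raised in \cite{ILW}, is not treated here.

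\begin{thebibliography}{99}

\bibitem{A} G. Alessandrini, \emph{Stable determination of conductivity by boundary measurements}, Appl. Anal., \textbf{27} (1988), 153--172.

\bibitem{ABDG} H. Ammari, H. Bahouri, D. Dos Santos Ferreira and I. Gallagher, \emph{Stability estimates for an inverse scattering problem at high frequencies}, J. Math. Anal. Appl., \textbf{400} (2013), 525--540.

\bibitem{Ca} P. Caro, \emph{Stable determination of the electromagnetic coefficients by boundary measurements}, Inverse Problems, \textbf{26} (2010), 105014.

\bibitem{CP} D. Colton and L. P\"aiv\"arinta, \emph{The uniqueness of a solution to an inverse scattering problem for electromagnetic waves}, Arch. Rational Mech. Anal., \textbf{119} (1992), 59--70.

\bibitem{DHM} R. DeVore, R. Howard and C. Micchelli, \emph{Optimal nonlinear approximation}, Manuscripta Math., \textbf{63} (1989), 469--478.

\bibitem{Ha} P. H\"ahner, \emph{A periodic Faddeev-type solution operator}, J. Differential Equations, \textbf{128} (1996), 300--308.

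\bibitem{Ho} L. H\"ormander, \emph{Oscillatory integrals and multipliers on $FL^p$}, Ark. Mat., \textbf{11} (1973), 1--11.

\bibitem{HI} T. Hrycak and V. Isakov, \emph{Increased stability in the continuation of solutions to the Helmholtz equation}, Inverse Problems, \textbf{20} (2004), 697--712.

\bibitem{IN} M. Isaev and R. Novikov, \emph{Energy and regularity dependent stability estimates for the Gel'fand inverse problem in multidimensions}, J. Inverse Ill-Posed Probl., \textbf{20} (2012), 313--325.

\bibitem{I91} V. Isakov, \emph{An inverse hyperbolic problem with many boundary measurements}, Comm. PDE, \textbf{16} (1991), 1183--1195.

\bibitem{I} V. Isakov, \emph{Increasing stability for the Schr\"odinger potential from the Dirichlet-to-Neumann map}, DCDS-S, \textbf{4} (2011), 631--640.

\bibitem{ILW} V. Isakov, R.-Y. Lai and J.-N. Wang, \emph{Increasing stability for the conductivity and attenuation coefficients}, SIAM J. Math. Anal., \textbf{48} (2016), 569--594. Statements are quoted from arXiv:1505.00108.

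\bibitem{ILX} V. Isakov, S. Lu and B. Xu, \emph{A linearised inverse conductivity problem for the Maxwell system at a high frequency}, J. Comput. Phys. (2022), 111003; arXiv:2008.07982.

\bibitem{INUW} V. Isakov, S. Nagayasu, G. Uhlmann and J.-N. Wang, \emph{Increasing stability of the inverse boundary value problem for the Schr\"odinger equation}, Contemp. Math., \textbf{615} (2014); arXiv:1302.0940.

\bibitem{IW} V. Isakov and J.-N. Wang, \emph{Increasing stability for determining the potential in the Schr\"odinger equation with attenuation from the Dirichlet-to-Neumann map}, Inverse Problems and Imaging, \textbf{8} (2014), 1139--1150.

\bibitem{KH} A. Kirsch and F. Hettlich, The Mathematical Theory of Time-Harmonic Maxwell's Equations, Springer, 2015.

\bibitem{KRS} H. Koch, A. R\"uland and M. Salo, \emph{On instability mechanisms for inverse problems}, arXiv:2012.01855.

\bibitem{KSZ} P.-Z. Kow, M. Salo and S. Zou, \emph{Increasing resolution and instability for linear inverse scattering problems}, J. Funct. Anal. (2025).

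\bibitem{KUW} P.-Z. Kow, G. Uhlmann and J.-N. Wang, \emph{Optimality of increasing stability for an inverse boundary value problem}, arXiv:2102.11532.

\bibitem{LST} T. Liimatainen, M. Salo and W. Trad, \emph{Improved stability of low Fourier modes in inverse problems for potentials}, arXiv:2608.20673.

\bibitem{M} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems, \textbf{17} (2001), 1435--1444.

\bibitem{OS} P. Ola and E. Somersalo, \emph{Electromagnetic inverse problems and generalized Sommerfeld potentials}, SIAM J. Appl. Math., \textbf{56} (1996), 1129--1145.

\bibitem{P} A. Pinkus, \emph{A simple proof of the Hobby--Rice theorem}, Proc. Amer. Math. Soc., \textbf{60} (1976), 82--84.

\bibitem{QXZZ} D. Qiu, X. Xu, R. Zhao and Y. Zhao, \emph{Increasing stability for inverse medium scattering with multi-frequency data in two dimensions}, arXiv:2612.34623.

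\bibitem{ST} M. Salo and L. Tzou, \emph{Carleman estimates and inverse problems for Dirac operators}, Math. Ann., \textbf{344} (2009), 161--184.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. Math., \textbf{125} (1987), 153--169.

\bibitem{WL} Y. Wang and D. Liao, \emph{Stability of the inverse medium problem at a single high frequency in the presence of caustics}, arXiv:2612.42540.

\bibitem{WH} F. Weidling and T. Hohage, \emph{Variational source conditions and stability estimates for inverse electromagnetic medium scattering problems}, arXiv:1512.06586.

\bibitem{Damp} \emph{Increasing stability for damping recovery from multifrequency Helmholtz data}, preprint, arXiv:2612.46510.

\end{thebibliography}
\end{document}
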